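\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corr}{\bf Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gauss sums with poles over small subgroups]
{Gauss sums with poles over small subgroups in fields of small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix a prime $p$ and $\eps>0$, and let $q=p^n$ with $n$ a large prime. We show that for every multiplicative subgroup $G\subset\F_q^*$ with $|G|\ge q^{\eps}$, every non-trivial additive character $\psi$ and all $a,b\neq0$,
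$$
\Big|\sum_{x\in G}\psi\Big(\frac{a}{x+b}\Big)\Big|\le(1-c)|G|,\qquad c=c(p,\eps)>0.
$$
The same holds for subgroups and progressions of size $q^\eps$ on elliptic curves. Earlier estimates for these sums rest on the Weil bound and are trivial below $q^{1/2}$. Both results follow from an estimate for a rational function on a sumset of arbitrary sets in a one-dimensional algebraic group. It covers composite $n$ under a condition on subfields.

We also prove that if $A$ is a geometric progression which is short compared with the order of its ratio, then the $k$-fold product set of $A+b$ has at least $|A|^{k-\eps}$ elements.
\end{abstract}

\maketitle

\section{Introduction}

The sum-product phenomenon predicts that a multiplicative subgroup of a finite field has no additive structure, and that an additive shift destroys its multiplicative structure. One of its main uses is to bound exponential sums over sets too small for the Weil bound. Throughout, $q=p^n$, $\Tr$ is the trace from $\F_q$ to $\F_p$, and $\psi$ is a non-trivial additive character of $\F_q$. For a subgroup $G\subset\F_q^*$ and a rational function $f$ put
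$$
S(G,f)=\sum_{x\in G}\psi(f(x)).
$$
Poles are always omitted from such sums.

For non-degenerate $f$ of bounded degree the Weil bound gives $S(G,f)=O(q^{1/2})$. The case of linear $f$ is that of Gauss sums. Here Bourgain, Glibichuk and Konyagin \cite{BGK} reached subgroups of size $q^\eps$ in prime fields, and Bourgain and Chang \cite{BC} did so in all finite fields, under a condition on subfields. Explicit estimates in general fields are due to Bourgain and Glibichuk \cite{BG}, to Zhelezov \cite{Zh} in his work on shifts of multiplicative almost-subgroups, and to Mohammadi \cite{Mo}. Bourgain also treated sparse polynomials over prime fields \cite{BMordell} (see also \cite{OSV}) and multilinear sums $\sum\psi(a_1\cdots a_k)$ over arbitrary sets \cite{BMulti}.

These arguments rely on the dilates $f(yx)$ spanning a space of small dimension. That fails as soon as $f$ has a pole away from $0$ and $\infty$, for example when a shift is followed by an inversion, $f(x)=a/(x+b)$. It also fails for the translates of any non-constant function on an elliptic curve. The first case is that of the inversive generator, see \cite{AS}; for the second see Kohel and Shparlinski \cite{KS}. To our knowledge, in neither case was any cancellation known for general subgroups of size $q^{1/2-\eps}$. We obtain cancellation for subgroups of size $q^\eps$ when the degree $n$ is large.

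Let $\G$ be a smooth connected one-dimensional algebraic group over $\F_q$, that is, the additive group, a torus or an elliptic curve. We write it additively. Let $X$ be its smooth completion and $K=\overline{\F}_p$. For a non-constant $f\in\F_q(X)$, call a pole \emph{tame} if it lies in $\G(K)$ and its order is prime to $p$, and put
$$
\rho(f)=\frac{\text{sum of the orders of the tame poles of } f}{\deg f}.
$$
Thus $\rho(f)=1$ for $a/(x+b)$ on the multiplicative group, and for the $x$-coordinate on an elliptic curve when $p$ is odd.

Subfields have to be excluded, since $\Tr f$ may vanish on all points defined over one of them. For $j\in\mathbb Z$ let $\G_j$, $X_j$, $f_j$ be obtained from $\G$, $X$, $f$ by raising the coefficients to the power $p^j$, and let $a^{(j)}\in X_j(K)$ be obtained in the same way from $a\in X(K)$. For an integer $L$, call $A\subset\G(\F_q)$ \emph{$L$-admissible} if
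\begin{itemize}
\item[(A1)] $|A|\ge q^{4/L}$;
\item[(A2)] whenever the order of $j$ in $\mathbb Z/n\mathbb Z$ is between $2$ and $L$, an effective divisor on $X\times X_j$ with both degrees at most $q^{2/L^2}$ contains $(a,a^{(j)})$ for at most half of the $a\in A$.
\end{itemize}
Condition (A2) is empty if $n$ has no prime factor up to $L$. For such $n$ the sets in our main theorem are arbitrary apart from their size.

\begin{theorem}\label{thm:main}
Let $L\ge4$, $n\ge4000L^4$ and $k\ge50L^2$. Let $A_1,\dots,A_k\subset\G(\F_q)$ be $L$-admissible, and let $f\in\F_q(X)$ have a tame pole and degree at most $q^{1/(20L^2)}$. Put $\delta=2^{-200L^2}\rho(f)$. Then for each $t\in\F_p$ there are at least $\delta|A_1|\cdots|A_k|$ tuples with $a_i\in A_i$ such that $a_1+\dots+a_k$ is not a pole and
$$
\Tr f(a_1+\dots+a_k)\neq t.
$$
In particular,
$$
\Big|\sum_{a_1\in A_1,\dots,a_k\in A_k}\psi\big(f(a_1+\dots+a_k)\big)\Big|\le\Big(1-\frac{\delta}{p^2}\Big)|A_1|\cdots|A_k|.
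$$
\end{theorem}

The constants are uniform, so for fixed $p$ and prime $n$ one may take $L$ of order $n^{1/4}$. The theorem then applies to sets of size $\exp(C(\log q)^{3/4})$.

For multiplicative subgroups, admissibility follows from a subfield condition like those in \cite{BC,Zh}, together with a condition on elements of norm one.

\begin{corr}\label{cor:mult}
For every $p$ and $\eps>0$ there is $c>0$ such that the following holds for all large $n$. Let $G\subset\F_q^*$ be a subgroup with $|G\cap F|\le q^{-\eps}|G|$ for all proper subfields $F$. If $n$ is even, assume also that $\gcd(|G|,q^{1/2}+1)\le q^{-\eps}|G|$. Then every $f\in\F_q(x)$ with $1\le\deg f\le q^c$ satisfies
$$
|S(G,f)|\le(1-c\rho(f))|G|.
$$
\end{corr}

The next corollary includes elliptic curves, and also incomplete sums.

\begin{corr}\label{cor:general}
For every $p$ and $\eps>0$ there is $c>0$ such that the following holds for all large primes $n$. Let $A\subset\G(\F_q)$ be a subgroup, or a progression $\{a+ib:0\le i<N\}$ with distinct terms, and let $|A|\ge q^\eps$. Then every $f\in\F_q(X)$ with $1\le\deg f\le q^c$ satisfies
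$$
\Big|\sum_{x\in A}\psi(f(x))\Big|\le(1-c\rho(f))|A|.
$$
\end{corr}

The saving here is a constant factor. For $f$ of bounded degree one expects a power of $q$, and we do not prove this, or even equidistribution. The method also gives nothing for prime fields or for multiplicative characters.

Our last result returns to the product sets $(A+b)C$ studied in \cite{Zh}. For short geometric progressions the Frobenius map gives the optimal exponent, even when $C$ is much larger than $A$. We write $A^{[k]}$ for the $k$-fold product set.

\begin{theorem}\label{thm:products}
For every $p$, $k$ and $\eps>0$ there is $C_0$ with the following property. Let $N\ge C_0$, let $g\in\F_q^*$ have order at least $N^{C_0}$, and let $A=\{g^i:0\le i<N\}$. Then for every $b\in\F_q^*$,
$$
|(A+b)^{[k]}|\ge|A|^{k-\eps},
$$
and $|(A+b)C|\ge|A|^{1-\eps}|C|$ for every $C\subset\F_q^*$ with $|C|\le|A|^{1/\eps}$.
\end{theorem}

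The proof of Theorem \ref{thm:main} uses no sum-product estimate. We cut $\Tr f=f+f^p+\dots+f^{p^{n-1}}$ into $O(L^2)$ blocks, each of which has small degree as a function of a suitable conjugate $a^{(j)}$. All blocks but two are assigned a variable, and a linear operator in that variable which commutes with the block up to small rank. An iterated commutator removes these blocks. A comparison of pole orders shows that what remains has large rank, which is impossible if $\Tr f$ is nearly constant.

The construction of an auxiliary function with too many zeros goes back to Stepanov \cite{St}. Making it vanish on the exceptional set is the error locator idea of Welch and Berlekamp \cite{WB}; see Kopparty \cite{Ko} for the polynomial method applied to noisy character values. Removing one term per variable is modelled on the differencing argument of Babai, Nisan and Szegedy \cite{BNS}, with commutators in place of differences.

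We prove Theorem \ref{thm:main} in Section \ref{sec:main}, the corollaries in Section \ref{sec:gauss} and Theorem \ref{thm:products} in Section \ref{sec:products}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Varieties and vector spaces are over $K$. We write $\LL(D)$ for the Riemann--Roch space of a divisor $D$ and $(h)_\infty$ for the polar divisor of $h$. Since $X$ has genus at most one, $\dim\LL(D)\ge\deg D$ on each $X_j$, and each $X_j$ has a map of degree two to $\PP^1$. The action of $\G$ on itself extends to $X$. For $j\ge0$ the map $\Fr^j:a\mapsto a^{(j)}$ is a morphism of degree $p^j$ and a homomorphism $\G\to\G_j$. Also $f(a)^{p^j}=f_j(a^{(j)})$.

We first show that distant conjugates of a point of an admissible set satisfy no relation of small degree. Let $\|j\|$ be the distance from $j$ to the nearest multiple of $n$.

\begin{lemma}\label{lm:indep}
Let $L,n$ be as in Theorem \ref{thm:main}, let $A$ be $L$-admissible and put $J=q^{1/L^2}$. Suppose that $p^{\|j-i\|}>J$. Then an effective divisor $C$ on $X_i\times X_j$ with both degrees at most $J$ contains $(a^{(i)},a^{(j)})$ for at most half of the $a\in A$.
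\end{lemma}

\begin{proof}
After conjugating $C$ we may assume $i=0$. Suppose first that
\begin{equation}\label{eq:major}
j=j_0+m,\qquad p^{|m|}\le J,\qquad j_0\text{ has order at most $L$ in }\mathbb Z/n\mathbb Z.
\end{equation}
By hypothesis $j_0\not\equiv0\pmod n$. If $m\ge0$, pull $C$ back by $\mathrm{id}\times\Fr^m$. If $m<0$, pull its conjugate $C^{(-m)}$ back by $\Fr^{-m}\times\mathrm{id}$. The result is a divisor on $X\times X_{j_0}$ with degrees at most $J^2$ which contains $(a,a^{(j_0)})$ whenever $C$ contains $(a,a^{(j)})$. So (A2) applies.

Now suppose that $j$ has no representation \eqref{eq:major}. The divisor has at most $2J$ components, and $8Jq^{3/L}\le|A|/2$. It therefore suffices to show that an irreducible $C$ contains at most $4q^{3/L}$ of our points. Assume it contains more. Then it is not a fibre of either projection, so its degrees $e_1,e_2$ over the two factors lie in $[1,J]$.

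By Dirichlet's theorem there are $1\le\ell\le L$ and $|\kappa|\le n/L$ with $\ell j\equiv\kappa\pmod n$. Define $\Gamma\subset X_0\times X_j\times\dots\times X_{\ell j}$ by the conditions $(x_\nu,x_{\nu+1})\in C^{(\nu j)}$ for $0\le\nu<\ell$. It is cut out by $\ell$ divisors, and its projections have fibres of size at most $J^\ell\le q^{1/L}$. So it is a union of at most $q^{1/L}$ irreducible curves. One of them, $\Gamma'$, contains more than $4q^{2/L}$ points $(a,a^{(j)},\dots,a^{(\ell j)})$ with $a\in A$. Its projections $\pi_0,\dots,\pi_\ell$ have degree at most $J^\ell$, as the corresponding field extensions are towers of $\ell$ steps of degree at most $J$.

On these points $a^{(\ell j)}=a^{(\kappa)}$. If $\kappa\ge0$, compare the maps $\Fr^\kappa\circ\,\pi_0$ and $\pi_\ell$; otherwise compare $\pi_0$ and $\Fr^{-\kappa}\circ\,\pi_\ell$. Composing with a map of degree two to $\PP^1$ gives two functions on $\Gamma'$ of degree at most $2q^{2/L}$ which agree at more than $4q^{2/L}$ points. They are equal, so $\deg\pi_\ell/\deg\pi_0=p^\kappa$.

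On the other hand, $\pi_\nu$ and $\pi_{\nu+1}$ both factor through $C^{(\nu j)}$, so $\deg\pi_{\nu+1}/\deg\pi_\nu=e_2/e_1$. Hence $(e_2/e_1)^\ell=p^\kappa$. This forces $e_2/e_1=p^m$ and $\kappa=\ell m$ for an integer $m$. Then $p^{|m|}\le J$ and $\ell(j-m)\equiv0\pmod n$, which is a representation \eqref{eq:major}.
\end{proof}

We also need a standard dimension estimate.

\begin{lemma}\label{lm:codim}
Let $D_1,\dots,D_r$ be divisors of degree at least $N\ge1$ on $X_j$, and let $D$ be the sum of their pullbacks to $X_j^r$. Let $Z$ be an effective divisor whose intersection number with each coordinate curve is at most $e$. Then $\LL(D-Z)$ has codimension at most $r2^reN^{-1}\dim\LL(D)$ in $\LL(D)$.
\end{lemma}

\begin{proof}
Let $\pi:X_j^r\to(\PP^1)^r$ be a product of maps of degree two. By the projection formula $\pi_*Z$ has degree at most $2^{r-1}e$ in each variable. So $\pi^*\pi_*Z\ge Z$ is linearly equivalent to a sum of pullbacks of effective divisors $Z_l$ of degree at most $2^re$. By the K\"unneth formula,
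$$
\dim\LL(D-Z)\ge\prod_l\dim\LL(D_l-Z_l)\ge\Big(1-\frac{r2^re}{N}\Big)\prod_l\dim\LL(D_l).\qedhere
$$
\end{proof}

\subsection*{The blocks}
Put $d=\deg f$, $\rho=\rho(f)$ and $R=q^{1/(20L^2)}$. Then $d\le R$, $\rho\ge1/R$, $R\ge p^{200L^2}$ and $|A_i|\ge R^{320}$. Let $s,w$ be the least integers with $p^s\ge R^2$ and $p^w>R^{20}$, and put $Q=p^{s+1}$. Thus
$$
p^s\le R^3,\qquad Q\le R^4,\qquad p^w\le R^{21},\qquad s+1<w<n/2.
$$
Partition $\{0,\dots,n-1\}$ into the intervals
$$
I_0=[0,w),\qquad I_*=[w,w+s],\qquad I_1=(w+s,2w)
$$
and intervals $I_2,\dots,I_r$, each with at most $n/(20L^2)$ elements. We can do this with $2\le r\le40L^2+1$, so that $2^{4r}\le R$. For $l\ge2$ let $i_l$ be the first element of $I_l$. Note that $\|i_l-w\|\ge w$.

We need only $r+1\le k$ variables. Fixing the others replaces $f$ by a translate, with the same $d$ and $\rho$. So we may assume that the sets are $A_0,\dots,A_r$.

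For $l\in\{*,0,\dots,r\}$ define $\varphi_l$ on $\G(\F_q)$ by $\varphi_l(a)=\sum_{i\in I_l}f(a)^{p^i}$, with $\varphi_l=0$ at the poles of $f$. Away from the poles these functions add up to $\Tr f$, and they have the following form:
\begin{itemize}
\item $\varphi_0(a)$ is a rational function of $a$ of degree at most $dp^w$;
\item $\varphi_*(a)=F(a^{(w)})$, where $F=f_w+f_w^p+\dots+f_w^{p^s}$;
\item $\varphi_1(a)$ is a rational function of $a^{(w)}$ which is a $Q$th power and has degree at most $R^{22}$;
\item for $l\ge2$, $\varphi_l(a)$ is a rational function of $a^{(i_l)}$ of degree at most $R^2$.
\end{itemize}

\subsection*{The operators}
Choose $\alpha_2,\dots,\alpha_r\in\G_w(K)$, each of order at most $R^4$, so that no non-empty subsum is a difference of two (possibly equal) poles of $f_w$ in $\G_w(K)$. Chosen one at a time, each must avoid at most $2^rd^2\le R^3$ values. This is possible because the additive group has exponent $p$, while the other groups have at least $m$ points of order dividing $m$ whenever $p\nmid m$.

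Let
$$
Y=X_w\times\prod_{l=2}^r(X_w\times X_{i_l}),
$$
and denote by $y_1,\dots,y_r$ the coordinates in the $r$ displayed copies of $X_w$. We define commuting $K$-linear operators $\Pi_1,\dots,\Pi_r$ on rational functions, with $\Pi_l$ acting in the variable $y_l$ only. They will be applied to functions on $X_w$, on $Y$ and on $X\times Y$.

For $l\ge2$, $\Pi_l$ is the translation $y_l\mapsto y_l+\alpha_l$. To define $\Pi_1$, take a local parameter $u$ at the identity of $\G_w$ and expand
$$
h(y_1+\xi)=\sum_{j\ge0}(\partial_jh)(y_1)\,u(\xi)^j
$$
at $\xi=0$. Put $\Pi_1=\partial_{p^s}$. The operator $\partial_1$ is an invariant vector field, with no zeros on $\G_w$. The expansion is a ring homomorphism, which gives
\begin{equation}\label{eq:leibniz}
\Pi_1(h^{p^s}P)=h^{p^s}\Pi_1P+(\partial_1h)^{p^s}P,\qquad \Pi_1(h^QP)=h^Q\Pi_1P.
\end{equation}
Since the group action is a morphism, each $\partial_j$ preserves the local ring of every prime divisor. Applying the expansion to powers of a uniformizer, we see that the valuation $v$ of such a divisor satisfies
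\begin{equation}\label{eq:val}
v(\partial_jh)\ge v(h)-j.
\end{equation}
It also follows, using \eqref{eq:leibniz}, that $\Pi_1$ preserves $\LL(QD)$ for every divisor $D$ on $X_w$.

\subsection*{The boxes}
Choose effective divisors, with no $\F_q$-points in their supports, as follows:
\begin{itemize}
\item $D_0$ on $X$, of degree $\rho dp^{s+w}-1$;
\item $D_1$ on $X_w$, divisible by $Q$, of degree in $[R^{39},R^{40}]$;
\item for $l\ge2$, $D_l$ on $X_w$, invariant under translation by $\alpha_l$, and $E_l$ on $X_{i_l}$, both of degree in $[R^{19},R^{20}]$.
\end{itemize}
Put
$$
V_0=\LL(D_0),\qquad V_1=\LL(D_1),\qquad V_l=\LL(D_l)\otimes\LL(E_l)\quad(l\ge2),
$$
and $V=V_1\otimes\dots\otimes V_r\subset K(Y)$. Then $\Pi_l$ preserves $V_l$. To evaluate an element of $V_0$, $V_1$ or $V_l$ with $l\ge2$ at $a\in\G(\F_q)$, we substitute $a$, $a^{(w)}$ or $(a^{(w)},a^{(i_l)})$, respectively.

For $l\ge1$, a non-zero element of $V_l$ vanishes on at most half of $A_l$. For $l=1$ this holds because it has at most $R^{40}$ zeros, and for $l\ge2$ it is Lemma \ref{lm:indep}, as $J=R^{20}<p^w$. So any subset containing more than half of $A_l$ contains a set $B_l$ for which evaluation $V_l\to K^{B_l}$ is an isomorphism. Greedily, we cover at least half of $A_l$ by disjoint sets of this kind. We also cover at least half of $A_0$ by disjoint sets $B_0$ with
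$$
|B_0|=2^{r+1}dp^{s+w}\le R^{26}.
$$

Fix one of the resulting boxes $B=B_0\times B'$, where $B'=B_1\times\dots\times B_r$. Let $\mathcal E\subset B$ consist of the tuples whose sum is a pole of $f$ or has $\Tr f\ne t$. We will prove that
\begin{equation}\label{eq:box}
|\mathcal E|\ge2^{-2r-3}\rho|B|.
\end{equation}

Identify $K^B$ with $K^{B_0}\otimes V$. The operators $\Pi_l$ then act on $K^B$, and $V_0\otimes V$ is a subspace preserved by all of them. Let $M_l$ be pointwise multiplication by $\varphi_l(b_0+\dots+b_r)$ on $K^B$, and let $M=M_*+M_0+\dots+M_r$. For an operator $U$ put $\ad_lU=\Pi_lU-U\Pi_l$. These operations commute, and we set
$$
H(U)=\ad_1\cdots\ad_rU=\sum_{S\subset\{1,\dots,r\}}(-1)^{|S|}\,\Pi_{S^c}U\Pi_S,\qquad\Pi_S=\prod_{l\in S}\Pi_l.
$$
Since $H(M)=H(M-t)$, and $M-t$ is multiplication by a function supported on $\mathcal E$,
\begin{equation}\label{eq:rankM}
\rk H(M)\le2^r|\mathcal E|.
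\end{equation}

\begin{lemma}\label{lm:kill}
For $1\le l\le r$ we have $\rk H(M_l)\le2^rR^{-17}|B|$.
\end{lemma}

\begin{proof}
Both $M_l$ and $\Pi_l$ act separately on each copy of $K^{B_l}=V_l$ obtained by fixing the other coordinates. On such a copy $M_l$ is given by a rational function $h$, a translate of the one describing $\varphi_l$, with the value $0$ assigned at poles. Consider the subspace
$$
W=\LL(D_1-2(h)_\infty)\quad\text{if }l=1,\qquad W=\LL(D_l)\otimes\LL(E_l-2(h)_\infty)\quad\text{if }l\ge2.
$$
Its codimension is at most $2R^{-17}\dim V_l$. It is preserved by $\Pi_l$; for $l=1$ this uses that $h$ is a $Q$th power.

If $P\in W$, then $hP$ lies in $V_l$ and vanishes at those points of $B_l$ where $h$ has a pole. So on $W$ the operator $M_l$ is multiplication by $h$ in the function field. This multiplication commutes with $\Pi_l$: by \eqref{eq:leibniz} if $l=1$, and because $h$ does not involve $y_l$ if $l\ge2$. Thus $\ad_lM_l$ vanishes on $W$, and $\rk\ad_lM_l\le2R^{-17}|B|$. Each of the other $r-1$ commutators at most doubles the rank.
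\end{proof}

\subsection*{The auxiliary function}
For $(z,y)\in X\times Y$ put
$$
\mu(z,y)=z^{(w)}+y_1+\dots+y_r,\qquad\Phi=F\circ\mu\in K(X\times Y).
$$
For $z\in B_0$ write $\Phi_z=\Phi(z,\cdot)\in K(Y)$. For $b\in B'$ let $h_b\in K(X)$ be the rational function giving $z\mapsto\varphi_0(z+b_1+\dots+b_r)$. We impose the following linear conditions on $P\in V_0\otimes V$.
\begin{itemize}
\item[(i)] $H(M)P=0$, and $H(M_l)P=0$ for $1\le l\le r$.
\item[(ii)] For all $S$ and $b\in B'$, the function $(\Pi_SP)(\cdot,b)$ lies in $\LL(D_0-2(h_b)_\infty)$.
\item[(iii)] For all $S$ and $z\in B_0$, the function $(\Pi_SP)(z,\cdot)$ lies in $\LL(D-2(\Phi_z)_\infty)$.
\end{itemize}
Here $D$ is the sum of the pullbacks of $D_1,\dots,D_r,E_2,\dots,E_r$ to $Y$, so that $V=\LL(D)$.

\begin{lemma}\label{lm:zero}
Only $P=0$ satisfies {\rm(i)--(iii)}.
\end{lemma}

\begin{proof}
As in the proof of Lemma \ref{lm:kill}, condition (ii) gives $M_0\Pi_SP\in V_0\otimes V$ for every $S$. Hence, by (i),
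$$
P_1:=H(M_*)P=-H(M_0)P\in V_0\otimes V.
$$
Let $T=H(\Phi)$ be the operator on $K(X\times Y)$ obtained by applying the same commutators to multiplication by $\Phi$. By (iii), for $z\in B_0$ the product $\Phi_z\cdot(\Pi_SP)(z,\cdot)$ lies in $V$ and vanishes at those points of $B'$ where $\Phi_z$ has a pole. It therefore equals $(M_*\Pi_SP)(z,\cdot)$. Summing over $S$, we get the identities
\begin{equation}\label{eq:agree}
(TP)(z,\cdot)=P_1(z,\cdot)\quad\text{in }K(Y),\qquad z\in B_0.
\end{equation}

We now compute $T$. Put
$$
\tilde f(x)=\sum_{S\subset\{2,\dots,r\}}(-1)^{r-1-|S|}f_w\Big(x+\sum_{l\in S}\alpha_l\Big),\qquad g=\tilde f\circ\mu,\qquad\Psi=\sum_{j=0}^sg^{p^j}.
$$
By the choice of the $\alpha_l$, each tame pole of $f_w$ is a pole of $\tilde f$ of the same order. For $l\ge2$ and a function $h$ we have $\ad_lh=(\Pi_l(h)-h)\Pi_l$. So
$$
TP=(\ad_1\Psi)P',\qquad P'=\Pi_2\cdots\Pi_rP\in V_0\otimes V.
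$$

Regard $K(X\times Y)$ as the function field of the curve $X$ over the field $K(Y)$. Its places are the prime divisors of $X\times Y$ that dominate $Y$. On this curve $\mu$ is a purely inseparable map of degree $p^w$, and $\deg\Psi\le2^{r-1}dp^{s+w}$.

Let $h\in K(Y)$. At a place where $\Psi$ is regular, so is $(\ad_1\Psi)h$. At a pole $v$ of $\Psi$ we have $v(\Psi)\le-p^s$, so \eqref{eq:val} gives $v((\ad_1\Psi)h)\ge2v(\Psi)$. As $\ad_1\Psi$ commutes with multiplication by functions of $z$, it follows that $TP-P_1$ has polar divisor at most $D_0+2(\Psi)_\infty$. The degree of this divisor is less than $|B_0|$. By \eqref{eq:agree} we conclude that $TP=P_1$.

Let $\beta$ be a tame pole of $f_w$, of order $e$, and let $v$ be the place $\mu=\beta$. Since $\mu$ is a translation in the variable $y_1$, we have $v(h\circ\mu)=\operatorname{ord}_\beta h$ for all $h\in K(X_w)$. Consequently $v$ has degree $p^w$. Moreover $v(g)=-e$ and, because $p\nmid e$, $v(\partial_1g)=-e-1$.

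Suppose $P'\neq0$. By \eqref{eq:leibniz},
$$
TP=(\partial_1g)^{p^s}P'+\big(\ad_1(\Psi-g^{p^s})\big)P'.
$$
The first term has valuation $v(P')-(e+1)p^s$. By \eqref{eq:val} the second has valuation at least $v(P')-ep^{s-1}-p^s$, which is strictly larger. Hence
$$
v(TP)=v(P')-(e+1)p^s.
$$
The divisor $\mu=\beta$ dominates both $X$ and $Y$, so $v$ is not in the support of $D_0$, and $TP=P_1$ is regular at $v$. Thus $v(P')\ge(e+1)p^s$. Summing over the tame poles, the zero divisor of $P'$ has degree more than $\rho dp^{s+w}>\deg D_0$. This is impossible, since the polar divisor of $P'$ is at most $D_0$. So $P'=0$, and $P=0$ because translations are invertible.
\end{proof}

It remains to count the conditions. By \eqref{eq:rankM} and Lemma \ref{lm:kill}, (i) has codimension at most $2^r|\mathcal E|+r2^rR^{-17}|B|$. Condition (ii) has codimension at most
$$
2^{r+1}dp^w|B'|=p^{-s}|B|\le R^{-2}|B|.
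$$
The function $\Phi_z$ depends only on $y_1,\dots,y_r$, and has degree $dp^s\le R^4$ in each. Lemma \ref{lm:codim}, with $e=2R^4$ and $N=R^{19}$, shows that (iii) has codimension at most $2^rR^{-14}|B|$. Lemma \ref{lm:zero} therefore gives
$$
2^r|\mathcal E|+2R^{-2}|B|\ge\dim(V_0\otimes V)\ge(\rho dp^{s+w}-1)|B'|\ge2^{-r-2}\rho|B|.
$$
As $\rho\ge1/R$ and $R\ge2^{r+4}$, this proves \eqref{eq:box}.

The boxes are disjoint and cover a proportion at least $2^{-r-1}$ of $A_0\times\dots\times A_r$. The proportion of tuples whose sum is a pole is at most $d/|A_0|\le2^{-3r-5}\rho$. So the proportion of tuples whose sum is not a pole and has $\Tr f\neq t$ is at least $2^{-3r-5}\rho\ge\delta$. This is the first claim of the theorem.

For the second, multiply $f$ by a constant so that $\psi(x)=\exp(2\pi i\Tr(x)/p)$. Let $m_t$ be the proportion of tuples with $\Tr f=t$, and let $m=\sum_t m_t\le1$. We have shown that $m-m_t\ge\delta$ for all $t$. Since $1-\cos(2\pi/p)\ge8/p^2$,
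\begin{equation}\label{eq:cos}
\Big|\sum_tm_te^{2\pi it/p}\Big|^2\le m^2-\frac8{p^2}\sum_tm_t(m-m_t)\le m\Big(m-\frac{8\delta}{p^2}\Big)\le1-\frac{8\delta}{p^2}.
\end{equation}
This completes the proof of Theorem \ref{thm:main}.

\section{Gauss sums}\label{sec:gauss}

If all the $A_i$ equal one subgroup, then $a_1+\dots+a_k$ is uniformly distributed on it. So Theorem \ref{thm:main} bounds the sum over any $L$-admissible subgroup.

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Take an integer $L\ge\max(4,4/\eps)$. We check that $G$ is $L$-admissible for large $n$. The hypothesis for $F=\F_p$ gives $|G|\ge q^\eps$, and hence (A1).

Let $0<j<n$ have order $\ell\in[2,L]$ in $\mathbb Z/n\mathbb Z$, and put $J=\lfloor q^{2/L^2}\rfloor$. We claim that the characters $x^{u+vp^j}$ with $0\le u,v<4J$ are distinct on $G$. Otherwise $|G|$ divides $u+vp^j$ for some $(u,v)\ne(0,0)$ with $|u|,|v|<4J$. Then $|G|$ divides $u^\ell-(-v)^\ell$. Since $2(4J)^L<|G|$, we get $u=\pm v$, and so
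$$
\gcd(|G|,p^j\pm1)\ge\frac{|G|}{4J}>q^{-\eps}|G|.
$$
With the minus sign this contradicts the hypothesis for the fixed field of $x\mapsto x^{p^j}$. With the plus sign and $\ell>2$ it contradicts the hypothesis for the fixed field of $x\mapsto x^{p^{2j}}$. With the plus sign and $\ell=2$ we have $p^j=q^{1/2}$, which is also excluded. The claim follows.

These characters span a space $U$ of functions on $G$, of dimension $16J^2$ and invariant under dilation by $G$. Choose $T\subset G$ such that evaluation $U\to K^T$ is an isomorphism. The same is then true of $yT$ for each $y\in G$. Let $P\neq0$ be a polynomial of degree at most $J$ in each of two variables, and let $Z=\{x\in G:P(x,x^{p^j})=0\}$. The multiples of $P$ give a subspace of $U$ of dimension at least $9J^2$ which vanishes on $Z$. Hence $|yT\cap Z|\le7J^2$. Averaging over $y$ gives $|Z|\le7|G|/16$, which proves (A2).
\end{proof}

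\begin{proof}[Proof of Corollary \ref{cor:general}]
Take an integer $L\ge\max(4,5/\eps)$ and $k=50L^2$. For prime $n>L$ condition (A2) is empty, which settles the case of a subgroup.

For a progression let $A_2=\dots=A_k=\{ib:0\le i<N/k\}$ and $A_1=a+A_2$. These sets are $L$-admissible for large $n$, and their sumset lies in $A$. Given $t$, apply the first claim of Theorem \ref{thm:main} and fix the most favourable $a_2,\dots,a_k$. This produces at least $\delta N/k$ elements of $A$ which are not poles and have $\Tr f\neq t$. Now use \eqref{eq:cos} with $\delta/k$ in place of $\delta$.
\end{proof}

\section{Products of shifts}\label{sec:products}

We use the fact that $(x+b)^e$ has few monomials when $e$ is a sum of few powers of $p$. Such powers were used by von zur Gathen and Shparlinski \cite{GS} to bound the orders of Gauss periods.

\begin{proof}[Proof of Theorem \ref{thm:products}]
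We may assume $\eps\le1$. Put
$$
j=\Big\lfloor\frac{\eps\log_2N}{2k^2}\Big\rfloor,\qquad h=2^{kj},\qquad m=\Big\lfloor\frac{C_0\log_pN}{k}\Big\rfloor,\qquad N'=\lfloor N/2\rfloor.
$$
If $C_0$ is large, then $\binom mj\ge(m/j)^j\ge N$. So for $1\le l\le k$ we can choose a set $U_l$ of $N'$ integers, each a sum of $j$ distinct powers $p^i$ with $(l-1)m\le i<lm$. As $p^{km}\le N^{C_0}$, the elements $g^u$ with $0\le u<p^{km}$ are distinct.

Let $u_l\in U_l$ and $e=u_1+\dots+u_k$. The polynomial $(x+b)^e$ is a product of $kj$ binomials $x^{p^i}+b^{p^i}$. It has exactly $h$ monomials, and these include each $x^{u_l}$. By the Vandermonde determinant, each of these monomials is a linear combination of the polynomials $(g^ix+b)^e$ with $0\le i<h$. Hence $x_1^{u_1}\cdots x_k^{u_k}$ is a linear combination of $e$th powers of the $h^k$ polynomials
$$
z_{\mathbf i}=\prod_{l=1}^k(g^{i_l}x_l+b),\qquad0\le i_1,\dots,i_k<h.
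$$

Restrict all these polynomials to the grid $\{g^i:0\le i<N'\}^k$. By the Vandermonde determinant again, the $(N')^k$ monomials $x_1^{u_1}\cdots x_k^{u_k}$ stay linearly independent. Since $h+N'\le N$, each $z_{\mathbf i}$ takes its values in $(A+b)^{[k]}$, so all its powers together span a space of dimension at most $|(A+b)^{[k]}|$. Therefore
$$
(N')^k\le h^k|(A+b)^{[k]}|\le N^{\eps/2}|(A+b)^{[k]}|,
$$
which gives the first claim.

For the second, enlarge $C_0$ so that the first claim also holds for an integer $k'\ge(2+1/\eps)/\eps$. The $k'$-fold product set of $(A+b)\setminus\{0\}$ then has at least $N^{k'-2}$ elements. By the Pl\"unnecke--Ruzsa inequality \cite{Ru} it has at most $(|(A+b)C|/|C|)^{k'}|C|$ elements. As $|C|\le N^{1/\eps}$, we obtain $|(A+b)C|\ge N^{1-\eps}|C|$.
\end{proof}

\end{document}
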